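# Almost every rough target is regular: existence, smooth switching sets and quadratic growth in $L^0$ and bang-bang control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic control problems with $L^0$ cost need not have solutions. Their theory, like that of bang-bang control, rests on hypotheses about the unknown solution: transversality of the adjoint state and a second-order growth condition. We prove that these hypotheses hold for almost every target in $C^s$, $0<s<2$, for semilinear equations in every dimension $n\ge2$. For such targets a unique global minimizer exists, its switching set is a $C^2$ hypersurface without singular points, and the cost grows quadratically in $L^1$. The exponent $2$ is sharp: for an open set of $C^2$ targets the $L^0$ problem has no solution.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain, let $\omega\subset\Omega$ be open, and let $d\in C^3(\mathbb R)$ be nondecreasing. Controls $u$ vanish outside $\omega$. Given a target $z\in C(\overline\Omega)$, we minimize
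$$
J_z(u)=\tfrac12\|y_u-z\|_{L^2(\Omega)}^2+\int_\omega g(u),\qquad -\Delta y_u+d(y_u)=u,\quad y_u|_{\partial\Omega}=0 .
$$
Here $g:\mathbb R\to(-\infty,\infty]$ is proper, lower semicontinuous, and infinite outside some interval $[-b,b]$. It need not be convex. The adjoint state $p$ of $u$ and the thresholding map $H$ are defined by
$$
-\Delta p+d'(y_u)p=y_u-z,\quad p|_{\partial\Omega}=0,\qquad H(\pi)=\operatorname*{argmin}_{v}\,\{g(v)+\pi v\}.
$$
We assume throughout:

**(H)** There is a finite set $T\subset\mathbb R$ such that $H$ is single-valued and $L$-Lipschitz on each component of $\mathbb R\setminus T$. Either $0\notin T$ or $\omega\Subset\Omega$.

The main example is the $L^0$ cost of [W1],
$$
g(v)=\tfrac\alpha2v^2+\beta\,\mathbf 1_{v\ne0}\quad(|v|\le b),\qquad \alpha\ge0,\ \beta>0,\ 0<b<\infty. \tag{1}
$$
Then $H$ is hard thresholding and $T=\{\pm\tau\}$ for some $\tau>0$. Assumption (H) also covers $L^1$ costs. When $\omega\Subset\Omega$, it covers pure bang-bang problems and every cost on a finite control set.

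**Definition.** A target $z$ is *regular* if:

- **(a)** $J_z$ has exactly one global minimizer $\bar u$.
- **(b)** Its adjoint state satisfies $\nabla p\ne0$ on $\overline\omega\cap\{p\in T\}$, and $\bar u=H(p)$ a.e. in $\omega$.
- **(c)** There is $c>0$ with $J_z(u)-J_z(\bar u)\ge c\|u-\bar u\|_{L^1}^2$ for all controls $u$.

Condition (b) implies the so-called *structural assumption*
$$
|\{x\in\omega:\operatorname{dist}(p(x),T)\le\varepsilon\}|\le C\varepsilon\qquad(\varepsilon>0). \tag{2}
$$

### 1.2. Previous results

For the cost (1), Ito and Kunisch [IK] obtained optimal controls under the hypothesis that $\{|p|=\tau\}$ is a null set. D. Wachsmuth [W1] gave an unsolvable example and showed that limit points of iterative hard thresholding satisfy a weak stationarity condition. He later constructed minimizing sequences for linear equations [W2].

As Clason and Kunisch [CK] observed for linear equations, a relaxed control can take forbidden values only where the state equals the target. Thus existence alone is the easy part for rough targets. That argument gives neither a rate in (2) nor geometric information.

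Conditions (2), (b) and (c) are standard *hypotheses*. They are used for regularization and discretization estimates [WW1, DH], second-order conditions [CWW, CW], and fast convergence of algorithms [KW, WW2]. The closest results towards proving them are the following.

- Domínguez Corella and G. Wachsmuth [DW] proved that adding a Baire-generic term $\int\xi u$, $\xi\in L^\infty$, to an affine problem produces a unique bang-bang minimizer. The growth modulus is unspecified, and there is no regularity statement. Baire-generic uniqueness with respect to the target is noted in [DJV].
- Fuica and Jork [FJ] derive second-order coercivity from quantitative conditions on a given stationary point.
- Ferreri, Mazari-Fouquer and Prunier [FMP] prove regularity of switching sets, up to codimension two, for monotone bilinear problems. These reduce to second-order free boundary problems.

Tracking problems lead instead to a fourth-order equation, $\Delta^2p\in H(p)+\Delta z$ when $d=0$ and $\omega=\Omega$. The comparison principle behind generic regularity for the obstacle problem [FRS] is therefore unavailable.

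### 1.3. New results

A *Gaussian target of smoothness $s$* is a Gaussian random element $z$ of $C(\overline\Omega)$, not necessarily centred, such that:

- almost surely $z\in C^\sigma(\overline\Omega)$ for every $\sigma<s$;
- for every $s'>s$, each $\varphi\in H^{s'+n/2}(\mathbb R^n)$ supported in $\Omega$ lies in the Cameron–Martin space $\mathcal H$, with $\|\varphi\|_{\mathcal H}\le C_{s'}\|\varphi\|_{H^{s'+n/2}}$.

An example is any fixed $z_0\in C^s(\overline\Omega)$ plus an arbitrarily small nonzero multiple of a Matérn field of smoothness $s$.

**Theorem A.** *A Gaussian target of smoothness $s\in(0,2)$ is almost surely regular. Moreover, almost surely $p$ is a Morse function in $\Omega$, and $\Omega\cap\{p\in T\}$ is an embedded, possibly empty, hypersurface of class $C^{2+\sigma}$ for every $\sigma<s$.*

For (1) with $\omega=\Omega$, the optimal support is thus an open set with finitely many components and $C^2$ boundary.

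"Almost every" in a Banach space is understood in the sense of prevalence [HSY].

**Theorem B.** *For $0<s<2$, regular targets are prevalent, and hence dense, in $C^s(\overline\Omega)$. This fails for every $s\ge2$: for the cost (1) with $d=0$ and $\omega=\Omega$, there is $z_0\in C^\infty(\overline\Omega)$ such that $J_z$ has no minimizer for any $z$ in a $C^2$-neighbourhood of $z_0$.*

To my knowledge, neither (b) nor (2) was previously known to be generic, even for $d=0$. As a consequence, for $d=0$ and $n\le3$, an averaged hard-thresholding method converges linearly to the global minimizer for almost every target (Corollary C).

**Idea of the proof.** A random fluctuation of $z$ at scale $r$ moves $p$ by about $r^{s+2}$. Since the control is bounded, its local reaction moves $p$ by only about $r^4$. So for $s<2$ the optimizer should be unable to cancel the noise.

The reaction is nonlocal, however, and for nonlinear $d$ the global minimizer can jump. Sections 3 and 4 control this by a bootstrap. Section 5 then proves transversality. The use of rough Gaussian noise to obtain prevalence follows [GG].

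## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Fix $s\in(0,2)$ and put
$$\lambda=s+1\in(1,3).$$
Constants may depend on all fixed exponents. The letter $K$ denotes a compact subset of $\Omega$.

### 2.1. Relaxation

Let $\bar g$ be the convex envelope of $g$, and define $\bar J_z\le J_z$ with $\bar g$ in place of $g$. On the weak-$*$ compact set of controls with $|u|\le b$, the functional $\bar J_z$ attains its minimum. The solution map has closed graph, so we may fix a Borel selection $z\mapsto u_z$, with state $y_z$ and adjoint state $p_z$.

The first-order condition says that $u_z(x)$ minimizes $v\mapsto\bar g(v)+p_z(x)v$ for a.e. $x\in\omega$. Where $p_z\notin T$, this gives $u_z=H(p_z)$ and $g(u_z)=\bar g(u_z)$.

All states are uniformly bounded in $W^{2,q}$ for every $q<\infty$. Let $\Delta h=z$ with $h|_{\partial\Omega}=0$. Then
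$$
p_z=h+w,\qquad w\in C^{3+\theta}(\overline\Omega)\ \text{ for all }\theta<1, \tag{3}
$$
because $-\Delta w=y_z-d'(y_z)p_z\in C^{1+\theta}$. For a Gaussian target, almost surely $\nabla h,\nabla p_z\in C^{\mu}$ for all $\mu<\lambda$.

Write $(u,y,p)=(u_z,y_z,p_z)$. Let $u'$ be a control with finite relaxed cost and state $y'$. Put
$$\Gamma=\mathbf 1_\omega\big(\bar g(u')-\bar g(u)+p(u'-u)\big)\ge0.$$
The adjoint equation gives
$$
\bar J_z(u')-\bar J_z(u)=\int\Gamma+\tfrac12\|y'-y\|^2-\int p\,\big(d(y')-d(y)-d'(y)(y'-y)\big).
$$
Hence
$$
\int\Gamma\le\bar J_z(u')-\bar J_z(u)+C\|y'-y\|^2, \tag{4}
$$
with $C=0$ if $d=0$.

For every $\varepsilon>0$ we have, a.e. in $\omega$,
$$
|u'-u|\le 2b\,\mathbf 1_{\operatorname{dist}(p,T)\le\varepsilon}+L\varepsilon+\Gamma/\varepsilon. \tag{5}
$$
Indeed, if $\operatorname{dist}(p,T)>\varepsilon$, the minimality of $H(p\pm\varepsilon)$ and of $u=H(p)$ gives
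$$\Gamma\ge\pm\varepsilon\big(H(p\pm\varepsilon)-u'\big)\ge\pm\varepsilon(u-u')-L\varepsilon^2.$$

Finally, at points where $u'$ minimizes $\bar g(v)+p'v$ with $p'\le p+\varepsilon$, monotonicity of the minimizer gives
$$
u-u'\le 2b\,\mathbf 1_{\operatorname{dist}(p,T)\le\varepsilon}+L\varepsilon. \tag{6}
$$

For $E\ge0$ let $U_E(z)=\{u:\bar J_z(u)\le\min\bar J_z+E\}$. We measure the size of this set by
$$
m(E,z)=\sup_{u\in U_E(z)}\|y_u-y_z\|^2,\qquad W_\varphi(E,z)=\sup_{u\in U_E(z)}|\langle y_u-y_z,\varphi\rangle| .
$$

### 2.2. Perturbing the target

**Lemma 1.** *Let $z'=z+\Delta\psi$, where $\psi\in C_c^2(\Omega)$ and $\|z\|_\infty,\|z'\|_\infty\le M$. Let $(u,y,p)$ and $(u',y',p')$ be the selected solutions. Then $U_E(z')\subset U_{E+C\|\psi\|_{L^1}}(z)$, and*
$$
\bar J_z(u')-\bar J_z(u)\le\int\big(u-u'+d(y')-d(y)\big)\psi. \tag{7}
$$
*Write $p'=p+\psi+f$ and $\ell=\|y'-y\|^{2/(n+4)}$. For every $\delta>0$,*
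$$
\|f\|_{H^2}\le C(\|y'-y\|+\|\psi\|),\qquad \|f\|_{C^1}\le C(\ell^{3-\delta}+\|\psi\|_\infty).
$$
*If $n\ge4$, also $\|f\|_\infty\le C(\ell^{4-\delta}+\|\psi\|_{L^n})$.*

*Proof.* Up to a constant independent of the control $v$, the difference $\bar J_{z'}(v)-\bar J_z(v)$ equals
$$-\langle y_v,\Delta\psi\rangle=\langle v-d(y_v),\psi\rangle.$$
This gives the inclusion and (7).

Put $Y=y'-y$. Subtracting the adjoint equations gives
$$
(-\Delta+d'(y))f=Y-(d'(y')-d'(y))p'-d'(y)\psi .
$$
So $\|f\|_{W^{2,q}}\le C(\|Y\|_{L^q}+\|\psi\|_{L^q})$ for $2\le q<\infty$.

Since $Y$ is bounded in every $W^{2,q}$, the Gagliardo–Nirenberg inequality gives $\|Y\|_\infty\le C\ell^{2-\delta}$. Interpolating with $\|Y\|=\ell^{2+n/2}$ yields $\|Y\|_{L^q}\le C\ell^{2+n/q-\delta}$. Now take $q=2$, $q$ slightly above $n$, and $q$ slightly above $n/2$, respectively. ∎

If $\zeta\in C_c^{n+6}(\mathbb R^n)$ is fixed, $\gamma>\lambda+1$, and $\psi=r^\gamma\zeta((\cdot-x)/r)$ is supported in $\Omega$, then scaling gives
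$$
\|\Delta\psi\|_{\mathcal H}\le1\quad\text{for small }r. \tag{8}
$$
We use Gaussianity only through the next lemma.

**Lemma 2 (slices).** *Let $\|\varphi_i\|_{\mathcal H}\le1$ for $i=1,\dots,k$, and let $A,B$ be Borel sets of targets. Suppose that for every $z$ the slice $\{t\in[0,1]^k:z+\sum t_i\varphi_i\in A\}$ has measure at most $\kappa$, and is empty unless $z\in B$. Then for all $\delta,N>0$ and $\varepsilon\in(0,1)$,*
$$
\mathbb P(A)\le C_{k,\delta,N}\big(\varepsilon^{-\delta}\kappa\,\mathbb P(B)+\varepsilon^N\big).
$$

*Proof.* By Fubini, some $t$ satisfies $\mathbb P(A-\sum t_i\varphi_i)\le\kappa\mathbb P(B)$. The Cameron–Martin formula and Hölder's inequality then give $\mathbb P(A)\le C_{k,\theta}(\kappa\mathbb P(B))^\theta$ for each $\theta<1$. For $\theta$ close to $1$ we have $x^\theta\le\varepsilon^{-\delta}x+\varepsilon^N$, as one sees by distinguishing whether $x\ge\varepsilon^{2N}$. ∎

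**Lemma 3.** *Let $\varphi\in C(\overline\Omega)$ and $b_\varphi=\sup_u|\langle y_u,\varphi\rangle|$. For every $z$ and all $E,\Lambda>0$,*
$$
|\{t\in\mathbb R:W_\varphi(E,z+t\varphi)>\Lambda\}|\le16\,Eb_\varphi/\Lambda^2 .
$$
*For each $\varphi\in C_c^\infty(\Omega)$, almost surely $W_\varphi(E,z)^2=O(E)$ as $E\to0$.*

*Proof.* Let $c(t)=\langle y_{z+t\varphi},\varphi\rangle$. Comparing $u\in U_E(z+t\varphi)$ with the minimizers at $t\pm\rho$ gives
$$c(t-\rho)-E/\rho\le\langle y_u,\varphi\rangle\le c(t+\rho)+E/\rho.$$
Taking $E=0$ shows that $c$ is nondecreasing. Thus
$$W_\varphi(E,z+t\varphi)\le c(t+\rho)-c(t-\rho)+E/\rho.$$
The integral of $c(t+\rho)-c(t-\rho)$ over $\mathbb R$ is at most $4\rho b_\varphi$. Markov's inequality with $\rho=2E/\Lambda$ proves the first claim.

At points of differentiability of $c$, the choice $\rho=\sqrt E$ gives $W_\varphi^2=O(E)$. Lemma 2 with $\kappa=0$ proves the second claim. ∎

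## 3. There are few nearly critical points

This section uses only the decomposition (3). Since $w$ depends on $z$ in an uncontrolled way, we take a union bound over its possible Taylor polynomials.

In the spirit of Yomdin's quantitative Sard theory, we use the following fact [Ma, Theorem 6.2.1]: *$k$ polynomials of bounded degree on $\mathbb R^n$ realize $O(k^n)$ sign patterns in $\{-,0,+\}^k$.*

Call a dyadic cube of side $\rho$ *flat* if it contains a point of $K$ where $|\nabla p_z|\le\rho^\lambda$. Ancestors of flat cubes are flat.

**Proposition 4.** *Almost surely, for every $\delta>0$, there are $O(\rho^{-\delta})$ flat cubes of side $\rho$.*

*Proof.* Fix small $\delta,c>0$ with $\lambda(1+c)<3$. Choose $\eta>0$ such that $8n\eta<c\delta$ and $\lambda-\eta>1$ is not an integer. For dyadic $\rho$, let $r$ and $R$ be the largest dyadic numbers not exceeding $\rho^{1+\eta}$ and $\rho^{1+c}$, respectively. Call an $r$-cube *heavy* if it contains more than $\rho^{-7n\eta}$ flat $R$-cubes.

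*Step 1. There is $k$ such that, almost surely, for all small $\rho$ every $\rho$-cube contains fewer than $5^nk$ heavy cubes.*

Let $X=\nabla h$, and let $Q$ be a $\rho$-cube meeting $K$. By (3), for small $\rho$ there is a vector polynomial $P$ of degree at most two with $|\nabla w-P|\le R^\lambda$ on $Q$. Its coefficients, taken at the centre of $Q$, can be chosen in $\rho^3\mathbb Z\cap[-\rho^{-1},\rho^{-1}]$. There are at most $\rho^{-C_1}$ such pairs $(Q,P)$, where $C_1=C_1(n)$.

Among $5^nk$ heavy cubes we can choose $k$ whose threefold dilates are disjoint. Fix $Q$, $P$, and $r$-cubes $Q_1,\dots,Q_k\subset Q$ with disjoint dilates and centres $x_i$. Let $A$ be the event that

- $\|X\|_{C^{\lambda-\eta}}\le\rho^{-\eta}$, and
- each $Q_i$ contains more than $\rho^{-7n\eta}$ cubes of side $R$ that meet $\{|X+P|\le2R^\lambda\}$.

Take $\zeta_j\in C_c^\infty((-\frac32,\frac32)^n)$ equal to the $j$th coordinate on $[-\frac12,\frac12]^n$. We apply Lemma 2 to the $nk$ directions
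$$\Delta\big[r^{\lambda+1+\eta}\zeta_j((\cdot-x_i)/r)\big],$$
which are admissible by (8). The parameter $t=(t_1,\dots,t_k)$, $t_i\in[0,1]^n$, adds the constant $r^{\lambda+\eta}t_i$ to $X$ on $Q_i$.

On a nonempty slice, Taylor expansion of $X$ therefore gives
$$
X+P=\tilde P+\Xi+r^{\lambda+\eta}t_i\quad\text{on }Q_i .
$$
Here $\tilde P$ and $\Xi$ are independent of $t$, $\deg\tilde P\le2$, $\Xi(x_i)=0$, and $\Xi$ has Lipschitz constant at most $L_0=C\rho^{-3\eta}r^{\lambda-1}$. Since $R^\lambda\le L_0R$, only points with $|\tilde P|\le CL_0r$ can satisfy $|X+P|\le2R^\lambda$.

Classify these points $x$ by the $R$-cube containing $x$ and by the cube of a grid of mesh $L_0R$ containing $\tilde P(x)$. The class is determined by the signs of $O(r/R)$ polynomials of degree at most two. Hence there are $O((r/R)^n)$ classes.

On each class, $\tilde P+\Xi$ oscillates by at most $CL_0R$. So the class meets $\{|X+P|\le2R^\lambda\}$ only for $t_i$ in a set of diameter $CL_0Rr^{-\lambda-\eta}$. The average over $t_i$ of the number of $R$-cubes counted in $Q_i$ is thus at most
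$$
C(r/R)^n(L_0Rr^{-\lambda-\eta})^n\le C\rho^{-5n\eta}.
$$
By Markov's inequality in each $t_i$, the slice has measure at most $C\rho^{2n\eta k}$. Lemma 2 gives $\mathbb P(A)\le C\rho^{2n\eta k-1}$.

There are $O(\rho^{-n\eta k})$ choices of $Q_1,\dots,Q_k$. The union of all the events $A$ therefore has probability at most $C\rho^{n\eta k-C_1-1}$. For large $k$ this is summable over dyadic $\rho$. The bound on $X$ holds almost surely for small $\rho$, so Borel–Cantelli proves Step 1.

*Step 2. Counting.* Replace a small flat $\rho$-cube by its heavy $r$-cubes, together with the flat $R$-cubes in its other $r$-cubes. The sum of $(\text{side})^\delta$ over the new cubes is at most
$$
5^nk\rho^{\delta(1+\eta)}+C\rho^{-8n\eta+\delta(1+c)}\le\rho^\delta .
$$
Given a final scale $\rho_*$, start from a fixed small scale and repeat this replacement as long as $R\ge\rho_*$. We obtain a cover of all flat $\rho_*$-cubes by cubes with sides in $[\rho_*,C\rho_*^{1-c}]$ and with $\sum(\text{side})^\delta\le C$.

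There are therefore $O(\rho_*^{-\delta-nc})$ flat $\rho_*$-cubes. Both $\delta$ and $c$ can be taken arbitrarily small. ∎

## 4. Almost quadratic growth

Let $(\psi_I)$ be an orthonormal basis of $L^2(\mathbb R^n)$ consisting of compactly supported $C^{n+6}$ wavelets, with scaling functions at scale $1$. Each $\psi_I$ has a dyadic scale $R_I\le1$ and is supported in a cube $Q_I$ of side $CR_I$. At each scale these cubes have bounded overlap. By [Me],
$$\|v\|_{H^{-2}(\mathbb R^n)}^2\asymp\sum_I R_I^4\langle v,\psi_I\rangle^2.$$

For $Q_I\subset\Omega$ put $\varphi_I=R_I^2\Delta\psi_I$. Since $\Delta y_u$ is uniformly bounded,
$$
b_{\varphi_I}\le CR_I^{2+n/2}. \tag{9}
$$
Also fix an orthonormal basis $(e_i)$ of $L^2(\Omega)$ contained in $C_c^\infty(\Omega)$.

Given $K$ and $\mu\in(1,\lambda)$, call $I$ *$j$-critical* if $Q_I$ contains a point of $K$ where $|\nabla p_z|\le jR_I^\mu$. *Critical* means $1$-critical.

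The next lemma shows that, apart from finitely many directions, nonconvexity can act only through critical indices.

**Lemma 5.** *Suppose that $\nabla p_z\in C^{\mu'}(\overline\Omega)$ for some $\mu'\in(\mu,3)$, and that $K\supset\omega\cap\{\operatorname{dist}(p_z,T)\le\varepsilon_0\}$ for some $\varepsilon_0>0$. For every sufficiently small $R_0$ there are $C,N$, depending on $z$, such that for all $E\ge0$*
$$
m(E,z)\le C\Big(E+\sum_{i\le N}W_{e_i}(E,z)^2+\sum_{I\text{ critical},\ R_I\le R_0}W_{\varphi_I}(E,z)^2\Big).
$$

*Proof.* Let $u'\in U_E(z)$, and put $V=u'-u$, $Y=y'-y$ and $Z=d(y')-d(y)$. Then $-\Delta Y=V-Z$ and $|Z|\le C|Y|$. The constants $C$ in this proof do not depend on $R_0$.

*Coarse scales.* By duality with an $H^2$ extension operator, there is a bounded map $G:H^{-2}(\mathbb R^n)\to L^2(\Omega)$ that equals $(-\Delta)^{-1}$ on $L^2(\Omega)$. Split the wavelet expansion as $V=V_0+V_1$, where $V_1$ contains the scales $R_I\le R_0$. Then
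$$Y=GV_0+GV_1-GZ.$$

Let $\Pi$ be the projection onto $\operatorname{span}(e_1,\dots,e_N)$. The map $G$ is compact on $L^2(\Omega)$, and $GV_0$ lies in a finite-dimensional space independent of $u'$. So for any $\eta>0$ and large $N$,
$$
\|(1-\Pi)Y\|\le\eta\|GV_0\|+\|GV_1\|+\eta\|Y\|.
$$
Since $\|GV_0\|\le C\|Y\|+\|GV_1\|$, a small $\eta$ gives
$$
\|Y\|^2\le C\|\Pi Y\|^2+C\sum_{R_I\le R_0}R_I^4\langle V,\psi_I\rangle^2. \tag{10}
$$

*Noncritical indices.* Let $I$ be noncritical, with $R=R_I$ small. We claim that
$$
|\omega\cap Q_I\cap\{\operatorname{dist}(p,T)\le\varepsilon\}|\le C\varepsilon R^{n-1-\mu}. \tag{11}
$$
This is trivial for $\varepsilon>\varepsilon_0$. Otherwise the set lies in $K$, so we may assume that $Q_I$ meets $K$ and hence lies in $\Omega$.

On $Q_I$, the gradient $\nabla p$ differs from a polynomial $P$ of degree at most two by at most $CR^{\mu'}\le R^\mu/(4n)$. At each point of $K\cap Q_I$, some component therefore satisfies $|P_j|\ge3R^\mu/(4n)$. On a line in direction $j$, this inequality defines at most three intervals. On each of them $p$ is monotone, with $|\partial_jp|\ge R^\mu/(2n)$. Fubini gives (11).

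Integrate (5) over $\omega\cap Q_I$, use (11), and optimize in $\varepsilon$. This gives
$$\Big(\int_{Q_I}|V|\Big)^2\le CR^{n-1-\mu}\int_{Q_I}\Gamma,\qquad\text{so}\qquad R^4\langle V,\psi_I\rangle^2\le CR^{3-\mu}\int_{Q_I}\Gamma .$$
By (4), the noncritical indices contribute at most $CR_0^{3-\mu}(E+\|Y\|^2)$ to (10).

*Critical indices.* Here $Q_I\subset\Omega$, and
$$R_I^2\langle V,\psi_I\rangle=-\langle Y,\varphi_I\rangle+R_I^2\langle Z,\psi_I\rangle.$$
By Bessel's inequality, these indices contribute at most $C\sum W_{\varphi_I}^2+CR_0^4\|Y\|^2$.

Since $\mu<3$, the terms containing $\|Y\|^2$ can be absorbed when $R_0$ is small. ∎

**Proposition 6.** *Almost surely, $m(E,z)=O(E^a)$ for every $a<1$.*

*Proof.* Denote this assertion for a given $a$ by $S(a)$. Suppose that one of the following holds:

1. $\nu=n$;
2. $S(a)$ holds for some $a\in(0,1)$, and $n+4+\nu=(n+4)\max\{1,\lambda/(3a)\}$.

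We prove $S(a')$ for every $0<a'<(n+4)/(n+4+\nu)$. Case 1 starts the iteration. Case 2 improves $a$ to any $a'<\min\{1,3a/\lambda\}$. Since $\lambda<3$, this proves the proposition.

Fix a small $\delta>0$, and choose $\mu\in(1,\lambda)$ with $n(1-\mu/\lambda)<\delta/2$. Fix $K$. Applying Proposition 4 at a dyadic scale $\rho$ with $3R^\mu\le\rho^\lambda\le CR^\mu$, we find that almost surely there are $O(R^{-\delta})$ indices of scale $R$ that are $3$-critical.

Let $\mathcal G_M$ be the event that $\|z\|_\infty\le M$, that this number is at most $MR^{-\delta}$ for all $R$, and, in case 2, that $m(E,z)\le ME^a$ for all $E$. Then $\mathbb P(\mathcal G_M)\to1$ as $M\to\infty$.

Let $R_1$ be small, depending on $M$ and $K$. For $E\le R=R_I\le R_1$, define
$$
A_I=\mathcal G_M\cap\{I\text{ is critical}\}\cap\{W_{\varphi_I}(E,z)^2>E^{1-3\delta}R^{-\nu}\}.
$$
We claim that
$$
\sum_{R_I=R}\mathbb P(A_I)\le CE^\delta. \tag{12}
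$$
Only $O(R^{-n})$ indices occur in this sum. In both cases we use Lemma 2 with $\varepsilon=E$ and $N=n+1$.

*Case 1.* Use the direction $R^{2+n/2}\varphi_I$, which is admissible by (8). By Lemma 3 and (9), slices have measure at most $CE^{3\delta}R^n$. Taking $B$ to be the whole space gives (12).

*Case 2.* Use the direction $R^{2+\nu+n/2}\varphi_I=\Delta\psi$, where $\psi=R^{4+\nu+n/2}\psi_I$. Slices now have measure at most $CE^{3\delta}$.

Suppose that $z'=z+t\Delta\psi\in A_I$ for some $t\in[0,1]$. Since $\|\psi\|_{L^1}\le CR^{n+4+\nu}$, Lemma 1 with base point $z'$ gives
$$
\|y_z-y_{z'}\|^2\le CR^{a(n+4+\nu)}\le CR^{(n+4)\lambda/3}.
$$
Thus $\ell\le CR^{\lambda/3}$. As $\mu<\lambda$, it follows that $\|\nabla p_z-\nabla p_{z'}\|_\infty\le R^\mu$ for $R\le R_1$.

Hence $z$ belongs to the event $B_I$ that $I$ is $2$-critical and at most $MR^{-\delta}$ indices of scale $R$ are $2$-critical. By its definition,
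$$\sum_{R_I=R}\mathbb P(B_I)\le MR^{-\delta}\le ME^{-\delta}.$$
Lemma 2 now gives (12).

*Conclusion.* Sum (12) over the $O(\log(1/E))$ scales, and then over dyadic $E$. By Borel–Cantelli and (9), almost surely on $\mathcal G_M$,
$$
W_{\varphi_I}(E,z)^2\le C\min\{R_I^{n+4},\,E^{1-3\delta}R_I^{-\nu}\}
$$
for all small dyadic $E$ and all critical $I$ with $R_I\le R_1$. For $R_I<E$ this bound follows from (9) alone.

Let $M\to\infty$, and let $K$ run through an exhaustion of $\Omega$. By (H), Lemma 5 applies once $K$ is large. Using Lemma 3 and $\min\{x,y\}\le x^{1-a'}y^{a'}$, we obtain
$$
m(E,z)\le CE+CE^{a'(1-3\delta)}\sum_{R\le1\text{ dyadic}}R^{(n+4)(1-a')-\nu a'-\delta}.
$$
The series converges for small $\delta$. Since $m$ is monotone in $E$, and $a'$ and $\delta$ were arbitrary, the claim follows. ∎

## 5. Transversality

Fix $\gamma\in(\max\{3,\lambda+1\},4)$. Since $\gamma<4$, we can fix $a\in(0.99,1)$ with
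$$a\,\frac{n+\gamma}{n+4}>\frac\gamma4.$$
Consider targets satisfying
$$
\|z\|_\infty\le M,\qquad m(E,z)\le M(E+r^{n+\gamma})^a\quad\text{for all }E\ge0. \tag{13}
$$
Let $\psi=r^\gamma\zeta((\cdot-x)/r)$, where $x\in K$, $r$ is small, and $\zeta$ ranges over a bounded set of test functions.

If $z$ satisfies (13), Lemma 1 gives $\ell\le Cr^{a(n+\gamma)/(n+4)}$. Therefore, for some $c_0\in(0,1)$,
$$
\|f\|_{C^1}\le Cr^{3\gamma/4},\qquad\text{and}\qquad\|f\|_\infty\le Cr^{\gamma+c_0}\ \text{ if }n\ge4. \tag{14}
$$
Moreover, $m(E,z+\Delta\psi)\le4m(E+Cr^{n+\gamma},z)$. So $z+\Delta\psi$ also satisfies (13), with a larger constant.

Let $F_x(\varepsilon,M)$ be the event that $|\nabla p_z(x)|\le M\varepsilon$ and that (13) holds with $r=\varepsilon^{1/(\gamma-1)}$.

**Proposition 7.** *For all $M$ and $\delta>0$, we have $\mathbb P(F_x(\varepsilon,M))\le C\varepsilon^{n-\delta}$ uniformly in $x\in K$. Almost surely, $p_z$ is a Morse function in $\Omega$.*

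*Proof.* Let $r=\varepsilon^{1/(\gamma-1)}$ and $1+c=3\gamma/(4\gamma-4)$. Then $c>0$ and $r^{3\gamma/4}=\varepsilon^{1+c}$.

Apply Lemma 2 to $A=F_x(\varepsilon^{1+c},M)$, with the $n$ directions $\Delta[r^\gamma\zeta_j((\cdot-x)/r)]$ and $\zeta_j$ as in Section 3. By (14), passing from a point $t$ of a slice to any $t'\in[0,1]^n$ changes $\nabla p(x)$ by
$$\varepsilon(t'-t)+O(\varepsilon^{1+c}).$$
Hence slices have diameter $O(\varepsilon^c)$, and they are empty unless $z\in F_x(\varepsilon,M')$ for some $M'=M'(M)$. Thus
$$
\mathbb P(F_x(\varepsilon^{1+c},M))\le C\varepsilon^{nc-\delta}\,\mathbb P(F_x(\varepsilon,M'))+C\varepsilon^N .
$$
A bound $O(\varepsilon^\eta)$ valid for all $M$ therefore improves to the exponent $(\eta+nc-\delta)/(1+c)$. Starting from $\eta=0$ and taking $\delta$ small, finitely many steps reach any exponent below $n$.

By Proposition 6, almost surely there is an $M$ for which (13) holds for all $r$. Fubini, Markov's inequality and Borel–Cantelli now give, almost surely,
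$$
|\{x\in K:|\nabla p_z(x)|\le\varepsilon\}|=O(\varepsilon^{n-\delta})\quad\text{for every }\delta>0 .
$$
Fix $0<\sigma<\min\{s,1\}$, so that $p_z\in C^{2+\sigma}$. At a degenerate critical point in the interior of $K$, this set would contain a cylinder of radius $c'\varepsilon$ and length $c'\varepsilon^{1/(1+\sigma)}$, directed along a null vector of the Hessian. Its volume is of order $\varepsilon^{n-\sigma/(1+\sigma)}$, a contradiction. ∎

It remains to move the critical values. For $n\le3$ the reaction $f$ need not be small compared with $\psi$, and we use its sign instead.

**Proposition 8.** *For each $\tau\in\mathbb R$, almost surely $\tau$ is not a critical value of $p_z$ in $\Omega$.*

*Proof.* Fix $M$, a point $x_0\in K$, and $\sigma$ as above. Let $A$ be the event that

- $\|z\|_{C^\sigma}\le M$ and $m(E,z)\le ME^a$ for all $E$, and
- $p_z$ has a critical point $x\in B_r(x_0)$ with $p_z(x)=\tau$ and $|D^2p_z(x)^{-1}|\le M$.

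The set $K$ is covered by $O(r^{-n})$ such balls. By Propositions 6 and 7, it suffices to show that $\mathbb P(A)=o(r^n)$ uniformly in $x_0$.

Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. We slice in the direction $\Delta[r^\gamma\zeta((\cdot-x_0)/r)]$. Two distinct points of a slice give targets $z,z'\in A$ with
$$z'=z+\Delta\psi,\qquad\psi=\theta\,\zeta((\cdot-x_0)/r),\qquad0<\theta\le r^\gamma.$$
Let $x,x'$ be the corresponding critical points, and use the notation of Lemma 1.

For small $r$, Hölder continuity of $D^2p$ gives
$$
|\nabla p(\xi)|\ge|\xi-x|/(2M)\qquad(\xi\in B_{4r}(x_0)). \tag{15}
$$
On $B_r(x_0)$ we have $p'=p+\theta+f$. Hence $\nabla p(x')=-\nabla f(x')$, and
$$
|\theta+f(x')|=|p(x')-p(x)|\le C|x'-x|^2\le C|\nabla f(x')|^2. \tag{16}
$$

*Case $n\ge4$.* By (14) and (16), $\theta\le Cr^{\gamma+c_0}$. So slices have measure $O(r^{c_0})$. Also $|\nabla p(x_0)|\le Cr$ on $A$, so by (14) a slice is empty unless its base point lies in $F_{x_0}(r,M')$. Lemma 2 and Proposition 7 give $\mathbb P(A)\le Cr^{n+c_0-2\delta}=o(r^n)$.

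*Case $n\in\{2,3\}$.* Let $D=\|y'-y\|$. Then $D^2\le Cr^{a(n+\gamma)}\le Cr^4$. Lemma 1 and the embedding $H^2\subset C^{1/2}$ give
$$
\|f\|_{C^1}\le C(D^{3/4}+\theta),\qquad\|f\|_{C^{1/2}}\le C(D+r\theta).
$$
By (16), $|\theta+f(x')|\le Cr(D+\theta)$. For small $r$ it follows that $\theta\le CD$; in particular $D>0$. Consequently
$$
p'-p\le\theta+f\le Cr^{1/2}D=:\varepsilon\quad\text{on }B_{2r}(x_0).
$$

Next we show that
$$
|B_{2r}(x_0)\cap\{\operatorname{dist}(p,T)\le\varepsilon\}|\le C\varepsilon\log(1/\varepsilon)\le C\varepsilon^a.
$$
The ball $B_{\sqrt\varepsilon}(x)$ contributes $O(\varepsilon)$. By (15), the part of $B_{2r}(x_0)$ in a dyadic annulus of radius $\rho\ge\sqrt\varepsilon$ about $x$ is covered by boundedly many balls, on each of which one directional derivative of $p$ is at least $c\rho$. That part contributes $O(\varepsilon\rho^{n-2})$. Summing over the annuli gives the bound.

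Since $\psi\ge0$, the one-sided estimate (6) can be inserted into (7):
$$
\bar J_z(u')-\bar J_z(u)\le C\theta(\varepsilon^a+rD)\le CD\varepsilon^a .
$$
The bound on $m(\cdot,z)$ now yields $D^2\le C(D\varepsilon^a)^a$, that is,
$$D^{2-a-a^2}\le Cr^{a^2/2}.$$
As $a>0.99$, we get $\theta\le CD\le Cr^9$. Slices thus have measure $O(r^5)$, and Lemma 2 gives $\mathbb P(A)\le Cr^4=o(r^n)$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

By Propositions 7 and 8, almost surely $p=p_z$ is Morse and has no critical point in $\Omega$ at a level in $T$. The hypersurface statement follows from (3) and the implicit function theorem.

By (H), for small $\varepsilon_0$ the set $K=\overline\omega\cap\{\operatorname{dist}(p,T)\le\varepsilon_0\}$ is a compact subset of $\Omega$ on which $\nabla p\neq0$. This gives (2). In particular $u_z=H(p)$ a.e. in $\omega$, so $J_z(u_z)=\bar J_z(u_z)$. Hence $u_z$ minimizes $J_z$.

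For this $K$ there are no critical indices of small scale. Lemmas 5 and 3 give $m(E,z)\le CE$ for small $E$, and hence for all $E$ because $m$ is bounded.

Let $u'$ be any control with $E=\bar J_z(u')-\bar J_z(u_z)<\infty$. By (4), $\int\Gamma\le CE$. By (5) and (2),
$$\|u'-u_z\|_{L^1}\le C\varepsilon+CE/\varepsilon\qquad\text{for all }\varepsilon>0.$$
Optimizing in $\varepsilon$ gives
$$
c\|u'-u_z\|_{L^1}^2\le\bar J_z(u')-\bar J_z(u_z)\le J_z(u')-J_z(u_z). \tag{17}
$$
This proves (c) and uniqueness. ∎

### Proof of Theorem B

*Prevalence.* Let $\xi$ be the centred stationary Gaussian field with spectral density
$$(1+|k|^2)^{-s-n/2}\log^{-4}(2+|k|).$$
By the standard Gaussian supremum bound, its dyadic frequency blocks satisfy $\mathbb E\|\xi_j\|_{C^s(\overline\Omega)}\le Cj^{-3/2}$. So the law of $\xi$ is a Radon measure on $C^s(\overline\Omega)$. Its Cameron–Martin space contains $H^{s'+n/2}$ continuously for every $s'>s$.

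Thus Theorem A applies to $z_0+\xi$ for *every* $z_0\in C^s(\overline\Omega)$. The targets satisfying (b) and (17) form an $F_\sigma$ set, by weak-$*$ compactness. Every translate of this set has full measure, so it is prevalent.

*Nonexistence.* For the cost (1), $H(-\tau)=\{0,u_*\}$ with $u_*>0$. Take concentric balls $B_\rho\subset B_{2\rho}\Subset\Omega$, and choose

- $u_0\in C_c^\infty(B_{2\rho})$ with $0\le u_0\le u_*/2$ and $u_0=u_*/2$ on $B_\rho$;
- $p_0\in C_c^\infty(\Omega)$ with $-\tau\le p_0\le0$ and $p_0=-\tau$ on $B_{2\rho}$.

Put $z_0=y_{u_0}+\Delta p_0$. Then $u_0$ has adjoint state $p_0$ and satisfies the first-order condition. It therefore minimizes the strictly convex functional $\bar J_{z_0}$.

Let $z=z_0+\xi$ with $\|\xi\|_{C^2}$ small, so that $|\Delta\xi|\le u_*/4$. Put $q=p_z-p_0$. Adding the two first-order conditions gives $\|y_z-y_{u_0}\|\le\|\xi\|$, and so $\|q\|\le C\|\xi\|$. Moreover $q\in H^4_{\rm loc}$ and
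$$\Delta^2q=u_z-u_0+\Delta\xi.$$
In $B_\rho$ we have $u_z\le0$ where $q>0$, and $u_z\ge u_*$ where $q<0$. Hence
$$
q\,\Delta^2q\le-\tfrac14u_*|q|\quad\text{in }B_\rho .
$$

We use the energy method for dead cores (cf. [Be]). Let $I(r)=\int_{B_r}q^2$, and let $\chi$ be a cutoff between $B_r$ and $B_{r'}$, where $\rho/2\le r<r'\le\rho$. Multiply the inequality by $\chi^4$ and integrate by parts. Absorb the gradient terms using
$$\int\chi^2|\nabla q|^2\le2\int\chi^2|q\,\Delta q|+C(r'-r)^{-2}I(r').$$
Together with the $H^2$ estimate for $\chi^2q$, this gives
$$
\|q\|_{H^2(B_r)}^2+\|q\|_{L^1(B_r)}\le C(r'-r)^{-4}I(r').
$$
The Gagliardo–Nirenberg inequality $\|q\|_{L^2}\le C\|q\|_{H^2}^{n/(n+4)}\|q\|_{L^1}^{4/(n+4)}$ on $B_r$ then yields
$$
I(r)\le C\big((r'-r)^{-4}I(r')\big)^{1+4/(n+4)} .
$$
So $I_k=I(\rho(1+2^{-k})/2)$ satisfies $I_{k+1}\le C^{k+1}I_k^{1+4/(n+4)}$. This forces $I_k\to0$ when $I_0$ is small.

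Thus $q=0$ on $B_{\rho/2}$, and there
$$u_z=u_*/2-\Delta\xi\in[u_*/4,3u_*/4].$$

A minimizer of $J_z$ would satisfy the maximum principle $u\in H(p)$ a.e. ([IK]; [W1, §2.2]). It would then minimize $\bar J_z$, and so equal $u_z$. But $u_z\notin H(-\tau)$ on $B_{\rho/2}$. Hence $J_z$ has no minimizer. ∎

## 7. Hard thresholding finds the global minimizer

Let $d=0$, $n\in\{2,3\}$ and $S=(-\Delta)^{-1}$. Start from any $u_0$ with finite relaxed cost. With $p_k$ the adjoint state of $u_k$, choose a measurable $v_k\in H(p_k)$ on $\omega$, and set
$$
\Theta_k=\int_\omega\big(\bar g(u_k)-g(v_k)+p_k(u_k-v_k)\big),\qquad u_{k+1}=u_k+t_k(v_k-u_k).
$$
Here $t_k$ minimizes $-t\Theta_k+\frac{t^2}2\|S(v_k-u_k)\|^2$ over $[0,1]$.

This is the generalized conditional gradient method, and the rate argument follows [KW]. What is new is that its hypothesis is now proved for almost every target.

**Corollary C.** *For every regular target there are $C>0$ and $\vartheta<1$ such that*
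$$J_z(v_k)-\min J_z+\|v_k-\bar u\|_{L^1}^2\le C\vartheta^k.$$
*In particular, this holds for almost every $z\in C^s(\overline\Omega)$, $0<s<2$.*

*Proof.* Let $r_k=\bar J_z(u_k)-\bar J_z(\bar u)$. Convexity gives $\Theta_k\ge r_k$. By (2), (4) and (5), $\|u_k-\bar u\|_{L^1}^2\le Cr_k$.

Since $S:L^1\to L^2$ and $S:L^2\to L^\infty$ are bounded, (2) and (6), together with the mirror image of (6), give
$$\|v_k-\bar u\|_{L^1}\le C\|p_k-p\|_\infty\le Cr_k^{1/2}.$$
Hence $r_{k+1}\le\min_{t\in[0,1]}(1-t+Ct^2)\,r_k=\vartheta r_k$. Finally, minimality of $v_k$ gives
$$
J_z(v_k)-J_z(\bar u)\le\langle p-p_k,v_k-\bar u\rangle+\tfrac12\|S(v_k-\bar u)\|^2\le Cr_k.\qquad∎
$$

**Scope.** For $d=0$, the bound $m(E,z)\le2E$ is automatic. Section 5 then gives interior smoothness of the switching set even when $0\in T$ and $\omega=\Omega$. I make no claim about switching sets where they meet $\partial\Omega$, about non-global local minimizers, or about Gaussian targets of smoothness exactly $2$.
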